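\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Cauchy transform and isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47G10; Secondary 30E20, 35P15, 49Q10}
\keywords{Cauchy transform, operator norm, isoperimetric inequality,
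Dirac system, Bessel function}

\begin{abstract}
Let $\Omega$ be a measurable plane set of area $\pi R^2$ and let $\Ca$ be
the Cauchy transform. We prove that
$\|\Ca[f]\|_{L^2(\Omega)}\le (2R/\alpha)\|f\|_{L^2(\Omega)}$, where $\alpha$
is the first positive zero of the Bessel function $J_0$, and that disks are
the only sets for which this constant cannot be lowered. For any other set
the norm is smaller by a multiple of the square of the Fraenkel asymmetry,
and the exponent two is optimal. No regularity or connectivity of $\Omega$ is
assumed. As consequences we obtain a sharp condition for zero modes of the
planar Dirac operator, and area bounds for the $L^p$ norm which are sharp
for $p=1$, $p=2$ and $p=\infty$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notation}
We write $\mathbf U$ for the unit disk, $\mathbf D(z,r)$ for the disk with
center $z$ and radius $r$, and $dA$ for the area measure. Integrals with no
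indicated measure are taken with respect to $dA$. Throughout, $\Omega\subset\C$
is a measurable set of area $0<|\Omega|<\infty$, $\chi_\Omega$ is its
characteristic function, and
$$R_\Omega=\sqrt{|\Omega|/\pi},\qquad
\As(\Omega)=\inf_{z\in\C}\frac{|\Omega\,\triangle\,\mathbf D(z,R_\Omega)|}{|\Omega|}.$$
The number $\As(\Omega)$ is the \emph{Fraenkel asymmetry} of $\Omega$. The
Bessel functions of the first kind are denoted by $J_m$, the first positive
zero of $J_0$ by $\alpha\approx2.4048$, and the disk $\mathbf D(0,\alpha)$ by
$\B$. As usual $\partial=\partial/\partial z$,
$\bar\partial=\partial/\partial\bar z$ and $t_\pm=\max\{\pm t,0\}$.

The \emph{Cauchy transform} of $f$ is
$$\Ca[f](z)=\frac1\pi\int_\C\frac{f(\zeta)}{z-\zeta}\,dA(\zeta).$$
It satisfies $\bar\partial\,\Ca[f]=f$. The Cauchy transform of the set
$\Omega$ is the operator $\Ca_\Omega[f]=\chi_\Omega\Ca[\chi_\Omega f]$. Since
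\begin{equation}\label{schur}
\frac1\pi\int_\Omega\frac{dA(\zeta)}{|z-\zeta|}\le
\frac1\pi\int_{\mathbf D(z,R_\Omega)}\frac{dA(\zeta)}{|z-\zeta|}=2R_\Omega,
\end{equation}
its norm on $L^p(\Omega)$, $1\le p\le\infty$, is at most $2R_\Omega$. The
norm on $L^2(\Omega)$ is written simply $\|\Ca_\Omega\|$. The quotient
$\|\Ca_\Omega\|/R_\Omega$ is invariant under translations and dilations.

\subsection{Background}
Anderson and Hinkkanen \cite{ah} proved that $\|\Ca_{\mathbf U}\|=2/\alpha$.
Kalaj \cite{k} found the same value for the Cauchy transform of Dirichlet's
problem in the disk. His proof separates the angular modes and reduces the
norm to one-dimensional problems solved by Bessel functions. He then passes
to $L^p$ by interpolation. We consider a problem in which
the set is not given in advance: \emph{to find the least constant $C$ such
that}
\begin{equation}\label{problem}
\|\Ca_\Omega\|\le C R_\Omega\quad\text{\emph{for all }}\Omega,
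\end{equation}
\emph{and to find the extremal sets}.

If $\Omega$ is open, then $\varphi=\Ca[\bar\partial\varphi]$ for
$\varphi\in C_0^\infty(\Omega)$, and therefore
\begin{equation}\label{lower}
\|\Ca_\Omega\|\ge 2/\sqrt{\lambda_1(\Omega)},
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of the Laplacian; see
Anderson, Khavinson and Lomonosov \cite{akl}. Dostani\'c \cite{d1} asserted
that \eqref{lower} is an equality for smooth simply connected domains. By
the Faber--Krahn inequality this would give \eqref{problem} with
$C=2/\alpha$ for such domains. However, Kalaj \cite{k2} has recently shown
that among them equality in \eqref{lower} holds only for disks. He has also
computed the norm for annuli \cite{k3}. Thus the problem \eqref{problem} was
open again, and the Faber--Krahn inequality gives no upper bound for $C$.

The admissible constants known to us are the following. From \eqref{schur}
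one gets $C=2$. The sharp $L^{4/3}\to L^4$ inequality of Seo \cite{seo},
together with H\"older's inequality, gives $C=2/\sqrt\pi$. B\"ar's estimate
\cite{bar} for Dirac eigenvalues of the sphere, written in a stereographic
chart, gives $C=1$. A Faber--Krahn inequality for the Dirac operator was
recently proved by Ammari and Qiu \cite{aq}. It concerns a local boundary
condition, while $\Ca_\Omega$ corresponds to the nonlocal condition that a
function extends holomorphically to the exterior of $\Omega$.

Our first main result shows that the least constant is
$2/\alpha\approx0.8317$.

\begin{theoremA}
For every measurable set $\Omega\subset\C$ of finite positive area,
$$\|\Ca_\Omega\|\le\frac{2}{\alpha}\sqrt{\frac{|\Omega|}{\pi}}.$$
Equality holds if and only if $\Omega$ is a disk, up to a set of measure zero.
\end{theoremA}

In view of \eqref{lower}, this strengthens the planar Faber--Krahn
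inequality. The usual symmetrization does not apply, because the kernel is
not positive and $\Ca[f]$ need not vanish outside $\Omega$. Instead we
attach to an extremal set a function $\rho$, whose level curves play the role
of the circles $|z|=r$. They lead to two differential inequalities in one
variable, for which the Bessel solution is extremal.

The second main result measures the loss for sets other than disks.

\begin{theoremB}
There is an absolute constant $c>0$ such that for every measurable set
$\Omega\subset\C$ of finite positive area,
$$\|\Ca_\Omega\|\le\frac{2}{\alpha}\sqrt{\frac{|\Omega|}{\pi}}\,
\bigl(1-c\,\As(\Omega)^2\bigr).$$
The exponent $2$ cannot be replaced by a smaller one.
\end{theoremB}

The constant $c$ is obtained by compactness and is not explicit.

Several tools come from earlier work. The identities \eqref{gauss} and
\eqref{codazzi} below are the Gauss and Codazzi equations in the spinor
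representation of surfaces (see \cite{tai}). The idea of combining a Pohozaev
identity with the isoperimetric inequality on level sets goes back to Lions
\cite{lions}; see also \cite{kp}. The expansion around the disk in the proof
of Theorem~B follows the pattern used for positive kernels by Christ
\cite{christ} and by Frank and Lieb \cite{fl}.

The paper has four further sections. In Section~2 we prove the
one-dimensional comparison lemma and analyze the disk by the separation of
modes of \cite{ah,k}. Theorem~A is proved in Section~3 and Theorem~B in
Section~4. In Section~5 we deduce the $L^p$ estimates.

\section{Some lemmas}

For $0<r\le\alpha$ put $s=r^2/4$, $s_*=\alpha^2/4$ and
$$w_0(s)=\frac{J_1(r)^2}{J_0(r)^2+J_1(r)^2},\qquad
q_0(s)=1-\frac{2J_0(r)J_1(r)}{r\,(J_0(r)^2+J_1(r)^2)}.$$
Then $0<w_0<1$ and $q_0<1$ on $(0,s_*)$, while $w_0(s_*)=q_0(s_*)=1$. Moreover
\begin{equation}\label{model}
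s(1-q_0)^2=w_0(1-w_0),\qquad w_0'=1-q_0^2,\qquad (sq_0)'=(1+q_0)w_0 .
\end{equation}
The first identity is immediate. The second follows from $J_0'=-J_1$ and
$J_1'=J_0-J_1/r$, and the third follows by differentiating the first.

\begin{lemma}[The comparison lemma]\label{main}
Let $0<s_1\le s_*$. Let $q$ and $w$ be locally absolutely continuous on
$(0,s_1)$, with $q$ bounded, $q\ge0$ and $0\le w(s)\le s$. Assume that
\begin{equation}\label{system}
(sq)'=\xi\,(1+q)\,w,\qquad w'\le1-\xi^2q^2\qquad\text{a.e.}
\end{equation}
for some function $\xi$ with values in $[0,1]$. Then $q\le q_0$. If in
addition $\lim_{s\to s_1}q(s)\ge1$, then $s_1=s_*$ and $\xi=1$ a.e.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that on $(0,s_*)$
\begin{equation}\label{elem}
(1+q_0)w_0>2q_0,\qquad s/2\le q_0\le w_0\le s .
\end{equation}
Let $h=(1+q_0)w_0-2q_0=s^2(q_0/s)'$. The power series of $J_0$ and $J_1$ give
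$w_0=s+O(s^3)$ and $q_0=s/2+s^2/6+O(s^3)$, so $h>0$ near $0$. Suppose that $h$
has a first zero in $(0,s_*)$. At this point $0<q_0<1$ and
$w_0=2q_0/(1+q_0)$. By the first identity in \eqref{model},
$$q_0'=\frac{q_0}{s}=\frac{(1-q_0)(1+q_0)^2}{2}.$$
Hence $h'=(1+q_0)(1-q_0^2)-(2-w_0)q_0'=q_0(1-q_0^2)>0$ there, which is
impossible at a first zero. Thus $h>0$. It follows that $q_0/s\ge1/2$ and
$w_0\ge q_0$. Finally $w_0\le s$ because $w_0'\le1$.

\emph{Step 2.} Define
$$a=2sq_0'=2\bigl(w_0-q_0(1-w_0)\bigr),\qquad b=4s(1-q_0)+(1-w_0)(1-2w_0).$$
Using \eqref{model} and $(1+q_0)^2=(1-q_0)^2+4q_0$, we find
\begin{equation}\label{ab}
\begin{split}
\tfrac12sa'&=s(1-q_0)(1+q_0)^2-(1-w_0)sq_0'=q_0b,\\
b'&=1+3q_0^2-4w_0q_0(1+q_0)=\frac{w_0}{s}\,b-(1+q_0)a .
\end{split}
\end{equation}
We have $b(0+)=1$, $b(s_*)=0$, and on $(0,s_*)$
\begin{equation}\label{abb}
2q_0<a\le2,\qquad0<b\le2 .
\end{equation}
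Indeed, $a=2q_0+2h$ and $a\le2w_0$. Since
$4s(1-q_0)\ge4s(1-q_0)^2=4w_0(1-w_0)$, we get $b\ge(1-w_0)(1+2w_0)>0$. If
$w_0\ge1/2$, then $b\le8q_0(1-q_0)\le2$ by \eqref{elem}. If $w_0<1/2$, then
\eqref{elem} gives $0<1-2w_0\le1-3q_0$, and so $b\le(1-q_0)(1+5q_0)\le9/5$.

\emph{Step 3.} Put
$$D=s(q-q_0),\qquad\omega=w-w_0,\qquad L=aD+b\,\omega .$$
These functions tend to $0$ as $s\to0$, and $|\omega|\le s$. From
\eqref{model}, \eqref{system} and $q_0^2-\xi^2q^2\le2q_0(q_0-\xi q)$ we obtain
\begin{equation}\label{Dw}
\begin{split}
D'&=(1+q_0)\omega+\frac ws D-(1-\xi)(1+q)w,\\
\omega'&\le-\frac{2q_0}{s}D+2(1-\xi)q_0q .
\end{split}
\end{equation}
Together with \eqref{ab} this gives
\begin{equation}\label{L}
L'\le\frac{w_0}{s}L+\frac{a\,\omega D}{s}-(1-\xi)\Theta,
\qquad\Theta=a(1+q)w-2bq_0q .
\end{equation}
We write
\begin{equation}\label{theta}
\Theta=\frac{w}{w_0}\,\Theta_1+\frac{2q_0q}{w_0}\,b\,\omega,
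\qquad\Theta_1=a(1+q)w_0-2bq_0q .
\end{equation}
The expression $\Theta_1$ is affine in $q$. It is positive for $q=0$, and by
\eqref{elem} and \eqref{abb} also for $q=q_0$. Hence $\Theta_1>0$ if $D\le0$,
and $\Theta_1\ge-2bq_0(q-q_0)\ge-4D$ if $D>0$. Further $w/w_0\le2$,
$q_0/w_0\le1$ and $b\,\omega=L-aD\ge-|L|-2D_+$. Therefore
$\Theta\ge-C(|L|+D_+)$, where $C$ depends only on $\sup q$.

The term $a\omega D/s$ is at most $2D$ if $D\ge0$. It is nonpositive if
$D<0\le\omega$. If $D$ and $\omega$ are both negative, it is at most
$a|D|\le|L|$. Thus, with a new constant $C$,
\begin{equation}\label{gron}
L'\le C(|L|+D_+)\qquad\text{a.e. on }(0,s_1).
\end{equation}
Where $D>0$ we have $\omega\le L/b$, and \eqref{Dw} gives $D'\le2L_+/b+D$.
Consequently $(L_++D_+)'\le(C+1+2/b)(L_++D_+)$. The function $1/b$ is bounded
on $(0,s')$ for every $s'<s_*$. By Gronwall's lemma $L\le0$ and $D\le0$. In
particular $q\le q_0$.

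\emph{Step 4.} Let $\lim_{s\to s_1}q\ge1$. Then $q_0(s_1)\ge1$, so $s_1=s_*$,
and both $D$ and $L$ tend to $0$ at $s_*$. By \eqref{gron} the function
$e^{Cs}L$ is nonincreasing. It vanishes at both ends of the interval, hence
$L\equiv0$. Now $b\,\omega=-aD\ge0$, so $\omega D\le0$ and, by \eqref{theta},
$\Theta\ge\Theta_1>0$. Then \eqref{L} forces $\xi=1$ a.e.
\end{proof}

The next lemma is a form of Wirtinger's inequality.

\begin{lemma}\label{wirt}
Let $\gamma$ be a smooth closed curve and let $g$ be a positive continuous
function on $\gamma$. There is a point $z_\gamma\in\C$ such that
$$\int_\gamma|z-z_\gamma|^2g\,|dz|\le\frac1{4\pi^2}
\Bigl(\int_\gamma g\,|dz|\Bigr)^2\int_\gamma\frac{|dz|}{g}.$$
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by $\sigma$, where $d\sigma=g|dz|$. Then $z(\sigma)$ has
period $P=\int_\gamma g|dz|$ and $|z'(\sigma)|=1/g$. If $z_\gamma$ is its mean
value, Parseval's formula gives
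$\int_0^P|z-z_\gamma|^2d\sigma\le(P/2\pi)^2\int_0^P|z'|^2d\sigma$.
\end{proof}

It is convenient to replace $\Ca$ by a symmetric operator. For pairs
$F=(f_1,f_2)$ and $G=(g_1,g_2)$ of complex functions put
$$\K[F]=\tfrac12\bigl(\Ca[\bar f_2],\,-\Ca[\bar f_1]\bigr),\qquad
\langle F,G\rangle=\mathrm{Re}\int(f_1\bar g_1+f_2\bar g_2),$$
and let $\K_\Omega[F]=\chi_\Omega\K[\chi_\Omega F]$. The Cauchy kernel is
antisymmetric. Hence the real-linear operator $\K$ is symmetric, and
\begin{equation}\label{form}
\langle\K[F],F\rangle=\mathrm{Re}\int\bar f_1\,\Ca[\bar f_2].
\end{equation}
It commutes with each of the maps
\begin{equation}\label{T}
T(f_1,f_2)=(\sigma f_1+\tau f_2,\ \bar\sigma f_2-\bar\tau f_1),
\qquad\sigma,\tau\in\C .
\end{equation}
The nonzero maps of this form make a group, and each of them is a multiple of
an isometry.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(a)]
\item If $\|f\|_1+\|f\|_\infty\le M$, then $\Ca[f]$ is bounded and uniformly
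continuous, with a bound and a modulus of continuity depending only on $M$.
It belongs to $W^{1,2}_{\rm loc}$, and it is the only continuous solution of
$\bar\partial u=f$ which tends to $0$ at infinity.
\item The operator $\K_\Omega$ is compact on $L^2(\Omega,\C^2)$, and its
largest eigenvalue is $\frac12\|\Ca_\Omega\|$. Its eigenfunctions with nonzero
eigenvalue are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $1/z$ belongs to $L^{3/2}+L^3$, and $f\in L^3\cap L^{3/2}$. This
gives the bounds and the decay in (a). The rest of (a) follows from the $L^2$
boundedness of the Beurling transform and from Liouville's theorem.

For (b) write $\K_\Omega=\K'+\K''$, where $\K'$ corresponds to the part
$|z-\zeta|<\delta$ of the kernel. The norm of $\K'$ on $L^2$ and on
$L^\infty$ is at most $\delta$. The kernel of $\K''$ is bounded, so $\K''$ is
compact and maps $L^2(\Omega)$ into $L^\infty(\Omega)$. Hence $\K_\Omega$ is
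compact, and \eqref{form} gives its largest eigenvalue. If
$F=\mu\K_\Omega[F]$ and $|\mu|\delta<1$, then
$F=\sum_{n\ge0}(\mu\K')^n\mu\K''[F]$ is bounded.
\end{proof}

Now we turn to the disk $\B$. With $z=re^{i\theta}$, define
$\psi_0=(u_0,v_0)$ by
$$\psi_0=\bigl(J_0(r),\,-J_1(r)e^{-i\theta}\bigr)\ \text{ for }r\le\alpha,
\qquad\psi_0=\bigl(0,\,-\alpha J_1(\alpha)/z\bigr)\ \text{ for }r>\alpha .$$
This function is bounded and Lipschitz. For every integer $m$,
\begin{equation}\label{raise}
2\bar\partial\bigl(J_m(r)e^{im\theta}\bigr)=-J_{m+1}(r)e^{i(m+1)\theta},
\qquad J_{-m}=(-1)^mJ_m .
\end{equation}
Hence Lemma~\ref{basic}(a) shows that $\psi_0=\K[\chi_\B\psi_0]$. Let $\N$ be
the kernel of $I-\K_\B$ in $L^2(\B,\C^2)$. By Lemma~\ref{basic}(b), the
operator $I-\K_\B$ has a bounded inverse on $\N^\perp$.

\begin{lemma}\label{modes}
\begin{enumerate}[\rm(a)]
\item The space $\N$ consists of the functions $T\psi_0|_\B$, with $T$ as in
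\eqref{T}.
\item Let $\eta=\bigl(\sum_{m\ge2}c_m(z/\alpha)^m,\,0\bigr)$, where
$\sum|c_m|^2<\infty$. If $\phi\in\N^\perp$ and $\phi-\K_\B[\phi]=\eta$ in
$\B$, then
$$\langle\chi_\B\eta,\phi\rangle\le
2\pi\Bigl(4-\frac{\alpha^2}{2}\Bigr)\sum_{m\ge2}|c_m|^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_{m,n}$ be the $n$-th positive zero of $J_m$. It increases with
$m\ge0$ \cite[\S15.22]{watson}. In particular $J_m(\alpha)\ne0$ for $m\ne0$.

(a) If $(u,v)\in\N$, then $2\bar\partial u=\bar v$ and
$2\bar\partial v=-\bar u$ in $\B$, so that $\Delta u=-u$. By \eqref{raise},
$$u=\sum_{m\in\mathbb Z}d_mJ_m(r)e^{im\theta},\qquad
v=-\sum_{m\in\mathbb Z}\bar d_mJ_{m+1}(r)e^{-i(m+1)\theta}.$$
Both functions extend continuously to the plane, holomorphically outside
$\overline\B$ and with limit $0$ at infinity. So on $\partial\B$ they have only
negative frequencies. This means that $d_mJ_m(\alpha)=0$ for $m\ge0$ and
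$d_mJ_{m+1}(\alpha)=0$ for $m\le-1$. Only $d_0$ and $d_{-1}$ can be nonzero.
Thus the real dimension of $\N$ is at most four, and (a) follows.

(b) For $m\ge2$ let
$$\phi_m=\frac1{J_m(\alpha)}
\bigl(c_mJ_m(r)e^{im\theta},\ -\bar c_mJ_{m+1}(r)e^{-i(m+1)\theta}\bigr).$$
By (a), $\phi_m\in\N^\perp$. The pair $\phi_m-(c_m(z/\alpha)^m,0)$ has only
negative frequencies on $\partial\B$. By \eqref{raise} and
Lemma~\ref{basic}(a) it equals $\K_\B[\phi_m]$. Hence $\phi=\sum\phi_m$. Since
$(r^{m+1}J_{m+1})'=r^{m+1}J_m$, we get
$$\langle\chi_\B\eta,\phi\rangle=2\pi\sum_{m\ge2}\gamma_m|c_m|^2,\qquad
\gamma_m=\frac{\alpha J_{m+1}(\alpha)}{J_m(\alpha)}
=\sum_{n\ge1}\frac{2\alpha^2}{j_{m,n}^2-\alpha^2};$$
for the last expansion see \cite[\S15.41]{watson}. Thus $\gamma_m\le\gamma_2$.
The recurrences $\alpha J_2(\alpha)=2J_1(\alpha)$ and
$\alpha J_3(\alpha)=4J_2(\alpha)-\alpha J_1(\alpha)$ give
$\gamma_2=4-\alpha^2/2$.
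\end{proof}

\section{The Hilbert norm and the area}

Let $A_0$ be the largest constant such that
\begin{equation}\label{A0}
\|\Ca_\Omega\|\le2\sqrt{|\Omega|/A_0}\qquad\text{for all }\Omega .
\end{equation}
By \eqref{schur}, $A_0\ge\pi$. The function $\psi_0$ shows that
$\|\Ca_\B\|\ge2$, hence $A_0\le\pi\alpha^2$. Theorem~A can be restated as
follows.

\begin{theorem}\label{thmA}
We have $A_0=\pi\alpha^2$. If $|\Omega|=\pi\alpha^2$ and $\|\Ca_\Omega\|=2$,
then $\Omega$ is a disk up to a set of measure zero.
\end{theorem}

\begin{corollary}
Let $P$ be a bounded measurable function which vanishes outside $\Omega$.
Assume that the Dirac system
$$-2i\,\partial\Psi_2=P\Psi_1,\qquad-2i\,\bar\partial\Psi_1=P\Psi_2$$
has a nonzero continuous weak solution in $\C$ which tends to $0$ at infinity.
Then $\|P\|_\infty R_\Omega\ge\alpha$. Equality is attained for $P=\chi_\B$,
$\Omega=\B$.
\end{corollary}

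\begin{proof}
By Lemma~\ref{basic}(a), $\Psi_1=\frac i2\Ca[P\Psi_2]$ and
$\overline{\Psi_2}=-\frac i2\Ca[\overline{P\Psi_1}]$. In particular $\Psi$ is
not zero a.e. on $\Omega$, and
$\|\Psi\|_{L^2(\Omega)}\le\alpha^{-1}R_\Omega\|P\|_\infty\|\Psi\|_{L^2(\Omega)}$.
For $P=\chi_\B$ take $\Psi=(u_0,-i\bar v_0)$.
\end{proof}

For the proof of Theorem~\ref{thmA} we need three lemmas. By a \emph{weight}
we mean an integrable function $V$ with $0\le V\le1$. For every weight and
every bounded measurable pair $\psi$,
\begin{equation}\label{relax}
\langle\K[V\psi],V\psi\rangle\le
\Bigl(\frac1{A_0}\int V\Bigr)^{1/2}\int V|\psi|^2 .
\end{equation}
For characteristic functions this follows from \eqref{A0} and
Lemma~\ref{basic}(b). A weight supported in a disk is a weak$^*$ limit of
characteristic functions of subsets of that disk, and \eqref{relax} passes to
the limit because $\K$ is compact there. The general case follows by
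dominated convergence.

A \emph{state} of $V$ is a bounded pair $\psi\not\equiv0$ such that
$\psi=\K[V\psi]$ in $\C$. By \eqref{relax}, a weight which has a state
satisfies $\int V\ge A_0$. We call $V$ \emph{extremal} if it has a state and
$\int V=A_0$.

\begin{lemma}\label{exist}
Let $|\Omega_n|=A_0$ and $\|\Ca_{\Omega_n}\|\to2$. After translations of the
sets, a subsequence of $\chi_{\Omega_n}$ converges weakly$^*$ in $L^\infty$ to
an extremal weight. In particular, extremal weights exist.
\end{lemma}

\begin{proof}
Put $\mu_n=2/\|\Ca_{\Omega_n}\|$. By Lemma~\ref{basic} there are nonzero
continuous pairs $\psi_n$, vanishing at infinity, with
\begin{equation}\label{eig}
\psi_n=\mu_n\K[\chi_{\Omega_n}\psi_n]\qquad\text{in }\C .
\end{equation}
Normalize and translate so that $\max|\psi_n|=|\psi_n(0)|=1$. By
Lemma~\ref{basic}(a) the $\psi_n$ are equicontinuous. Along a subsequence
$\psi_n\to\psi$ locally uniformly and $\chi_{\Omega_n}\to V$ weakly$^*$, where
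$|\psi(0)|=1$ and $V$ is a weight with $\int V\le A_0$. The region
$|\zeta-z|>R$ contributes $O(1/R)$ to the right side of \eqref{eig},
uniformly in $n$. So we can pass to the limit and obtain $\psi=\K[V\psi]$.
Therefore $\int V=A_0$.
\end{proof}

From now on $V$ is an extremal weight and $\psi=(u,v)$ is a state of $V$. Thus
\begin{equation}\label{dirac}
2\bar\partial u=V\bar v,\qquad2\bar\partial v=-V\bar u .
\end{equation}
We put
$$\rho=|u|^2+|v|^2,\qquad Q=2(v\,\partial u-u\,\partial v).$$

\begin{lemma}\label{bath}
After multiplication of $\psi$ by a positive constant, $V=1$ a.e. on
$\{\rho>1\}$ and $V=0$ a.e. on $\{\rho<1\}$.
\end{lemma}

\begin{proof}
Let $V_1$ be a weight with $\int V_1=A_0$. Apply \eqref{relax} to
$V+t(V_1-V)$, $0\le t\le1$. For $t=0$ we have equality. The derivatives of the
left and right sides at $t=0$ are $2\int(V_1-V)\rho$ and $\int(V_1-V)\rho$.
Hence $\int V_1\rho\le\int V\rho$. Since $\rho$ tends to $0$ at infinity, the
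bathtub principle \cite[Theorem~1.14]{ll} gives a level $t_0\ge0$ such that
$V=1$ a.e. on $\{\rho>t_0\}$ and $V=0$ a.e. on $\{\rho<t_0\}$.

If $t_0=0$, then $V\psi=\psi$, and \eqref{dirac} gives $\Delta\psi=-\psi$ in
$\C$. Then $\psi$ is real-analytic and vanishes outside a set of finite area,
so $\psi\equiv0$. Thus $t_0>0$, and we replace $\psi$ by $\psi/\sqrt{t_0}$.
\end{proof}

We keep this normalization and write $E_t=\{\rho>t\}$ and $E=E_1$. The set
$E$ is open and bounded, and $|E|\le A_0$. In $E$ we have $\Delta\psi=-\psi$,
so $\psi$ is real-analytic there.

\begin{lemma}\label{ident}
We have
\begin{equation}\label{gauss}
-\Delta\log\rho=1-\frac{|Q|^2}{\rho^2}\qquad\text{in }E,
\end{equation}
and
\begin{equation}\label{poh}
\int_E(\rho-1)=A_0 .
\end{equation}
If $t>1$ is a regular value of $\rho$, then $\int_\gamma Q\,dz=0$ for each
component $\gamma$ of $\partial E_t$, and
\begin{equation}\label{loc}
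\int_{\partial E_t}z\,Q\,dz=2i\int_{E_t}(\rho-t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dirac}, $u\,\partial\bar u+v\,\partial\bar v=0$. Hence
$\partial\rho=\bar u\,\partial u+\bar v\,\partial v$, and Lagrange's identity
gives
$$|\nabla\rho|^2+|Q|^2=4\rho\,(|\partial u|^2+|\partial v|^2).$$
In $E$ we also have $\Delta\rho=4(|\partial u|^2+|\partial v|^2)-\rho$. These
two relations give \eqref{gauss}.

Since $u,v\in W^{1,2}_{\rm loc}$, we have in the sense of distributions
$$\bar\partial(v\,\partial u)-\partial(v\,\bar\partial u)
=\bar\partial v\,\partial u-\partial v\,\bar\partial u
=-\tfrac12V\partial\rho .$$
The middle expression changes sign when $u$ and $v$ are interchanged. Further
$2(v\,\bar\partial u-u\,\bar\partial v)=V\rho$. By Lemma~\ref{bath},
$V\partial\rho=\partial(\rho-1)_+$, because $\partial\rho=0$ a.e. on
$\{\rho=1\}$. Therefore
\begin{equation}\label{codazzi}
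\bar\partial Q=\partial G\quad\text{in }\C,\qquad
\text{where }G=V\rho-2(\rho-1)_+ .
\end{equation}
The function $G$ is bounded and has compact support. Let $Y=\Ca[G]$. By
\eqref{codazzi}, $Q-\partial Y$ is entire. Near infinity $u$ and $v$ are
holomorphic and $O(|z|^{-1})$, so that
$$Q=O(|z|^{-3}),\qquad\partial Y=-\frac1{\pi z^2}\int G+O(|z|^{-3}).$$
It follows that $\partial Y=Q$ and $\int G=0$. As
$\int V\rho=A_0+\int_E(\rho-1)$, we obtain \eqref{poh}.

In $E$ we have $G=2-\rho$. So $Y_t=Y-(2-t)\bar z$ is smooth in $E$, with
$\partial Y_t=Q$ and $\bar\partial Y_t=t-\rho$. Along $\partial E_t$ we get
$dY_t=Q\,dz$. Hence the integral of $Q\,dz$ over each component is zero, and
by Green's formula
$$\int_{\partial E_t}z\,Q\,dz=-\int_{\partial E_t}Y_t\,dz
=-2i\int_{E_t}\bar\partial Y_t=2i\int_{E_t}(\rho-t).$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We show that every extremal weight $V$ is the characteristic function of a
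disk of radius $\alpha$. By Lemma~\ref{exist} this gives $A_0=\pi\alpha^2$. It
also gives the second assertion, because in that case $\chi_\Omega$ is
extremal by Lemma~\ref{basic}(b).

By \eqref{poh} the set $E$ is not empty. The function $\rho$ is real-analytic
in $E$ and equals $1$ on $\partial E$, so it is not constant on any component
of $E$. Hence its level sets in $E$ have area zero, and
$$s=\frac{|E_t|}{4\pi}$$
is a decreasing homeomorphism of $(1,\max\rho)$ onto $(0,s_1)$, where
$s_1=|E|/4\pi\le s_*$. A real-analytic function has finitely many critical
values on a compact set \cite{ss}. So the critical values of $\rho$ in this
interval can accumulate only at $1$. Define continuous functions of $s$ by
$$w(s)=\frac1{4\pi}\int_{E_t}\Bigl(1-\frac{|Q|^2}{\rho^2}\Bigr),\qquad
q(s)=\frac1{4\pi s}\int_{E_t}\Bigl(\frac\rho t-1\Bigr).$$
Clearly $w\le s$ and $0\le q\le\max\rho$.

Let $t$ be a regular value. Put $g=|\nabla\log\rho|$ and
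$$W=\int_{\partial E_t}g\,|dz|,\qquad H=\int_{\partial E_t}\frac{|dz|}{g},
\qquad Z=\int_{\partial E_t}\frac{|Q|^2}{t^2}\,\frac{|dz|}{g}.$$
By \eqref{gauss} and the divergence theorem, $W=4\pi w$. In particular
$w\ge0$. The Cauchy--Schwarz inequality and the isoperimetric inequality give
\begin{equation}\label{iso}
WH\ge\bigl(\text{length of }\partial E_t\bigr)^2\ge4\pi|E_t| .
\end{equation}
Thus the number
$$\xi=\frac{4\pi|E_t|}{WH}=\frac{4\pi s}{wH}$$
lies in $(0,1]$. Let $\ell=-\log t$. By the coarea formula,
$$\frac{ds}{d\ell}=\frac H{4\pi},\qquad\frac{dw}{d\ell}=\frac{H-Z}{4\pi},
\qquad\frac{d(sq)}{d\ell}=s(1+q).$$
In the variable $s$ this reads
\begin{equation}\label{ode}
(sq)'=\xi(1+q)w,\qquad w'=1-\frac ZH .
\end{equation}
The right sides are locally bounded, so $q$ and $w$ are locally Lipschitz.

It remains to estimate $Z$ from below. For each component $\gamma$ of
$\partial E_t$ take the point $z_\gamma$ of Lemma~\ref{wirt}. By
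Lemma~\ref{ident},
$$2q\,|E_t|=\Bigl|\sum_\gamma\int_\gamma(z-z_\gamma)\frac Qt\,dz\Bigr| .$$
The Cauchy--Schwarz inequality and Lemma~\ref{wirt} yield
$$4q^2|E_t|^2\le Z\sum_\gamma\int_\gamma|z-z_\gamma|^2g\,|dz|
\le\frac{Z\,W^2H}{4\pi^2},$$
that is, $Z/H\ge\xi^2q^2$. Together with \eqref{ode} this shows that $q$ and
$w$ satisfy \eqref{system}. By \eqref{poh},
$$\lim_{s\to s_1}q(s)=\frac{A_0}{|E|}\ge1 .$$
Lemma~\ref{main} now gives $s_1=s_*$ and $\xi=1$ a.e.

The first conclusion means that $|E|=\pi\alpha^2$. Since
$|E|\le\int V=A_0\le\pi\alpha^2$, we get $V=\chi_E$ a.e. The second means that
equality holds in \eqref{iso} for a sequence of regular values decreasing to
$1$. The corresponding sets $E_t$ are disks, and so is their union $E$.
\end{proof}

\section{Refinement of the Hilbert norm estimate}

In this section we prove Theorem~B.

\begin{theorem}\label{thmB}
There is $c>0$ such that $\|\Ca_\Omega\|\le2(1-c\,\As(\Omega)^2)$ whenever
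$|\Omega|=\pi\alpha^2$.
\end{theorem}

The following example shows that the exponent is optimal.

\begin{example}
Let $\Omega_\tau$ be the ellipse with semiaxes $\alpha e^{\tau}$ and
$\alpha e^{-\tau}$. Composing $J_0(|z|)$ with a linear map we get
$\lambda_1(\Omega_\tau)\le\cosh2\tau$. By \eqref{lower},
$\|\Ca_{\Omega_\tau}\|\ge2-O(\tau^2)$ as $\tau\to0$, while
$\As(\Omega_\tau)$ is comparable to $|\tau|$.
\end{example}

\begin{remark}
Theorem~B and \eqref{lower} give
$R_\Omega^2\lambda_1(\Omega)\ge\alpha^2(1+2c\,\As(\Omega)^2)$ for open sets.
This is the planar case of the theorem of Brasco, De Philippis and Velichkov
\cite{bdv}, which is not used below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that the assertion is false. Then there are sets $\Omega_n$ with
$|\Omega_n|=|\B|$ and $\As(\Omega_n)>0$, such that
$\mu_n=2/\|\Ca_{\Omega_n}\|$ satisfies
$$0\le\mu_n-1=o(\As(\Omega_n)^2).$$
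We pass to subsequences freely, and $C$ denotes constants independent of $n$.

\emph{Step 1. Position of the sets.} The radial function $\rho_0=|\psi_0|^2$
has derivative $-2J_1(r)^2/r$ for $r\le\alpha$ and equals
$\alpha^2J_1(\alpha)^2/r^2$ for $r>\alpha$. So it is of class $C^1$ and
strictly decreasing in $r$, and its slope at $r=\alpha$ is $-\beta$, where
$\beta=2J_1(\alpha)^2/\alpha$. Translate $\Omega_n$ so that
$\int_{\Omega_n}\rho_0$ is maximal. We now omit the index $n$ and put
$$k=\chi_\Omega-\chi_\B,\qquad S=\Omega\,\triangle\,\B,\qquad
\eps^2=-\int k\rho_0=\int_S|\rho_0-\rho_0(\alpha)| .$$
Then $\int k=0$ and $\int k\,\nabla\rho_0=0$. By Lemma~\ref{exist} and the
proof of Theorem~\ref{thmA}, some translates of the sets converge to $\B$ in
measure. Hence $0<\eps\to0$.

Let $d(z)=\min\{1,\mathrm{dist}(z,\partial\B)\}$. Then
$\int_Sd\le C\eps^2$. Splitting $S$ into the parts where $d<\delta$ and
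$d\ge\delta$, we get
$$|S\cap\mathbf D(z,r)|\le C\delta\min\{r,1\}+C\eps^2/\delta,
\qquad0<\delta\le1 .$$
Choose $\delta=\eps$, or $\delta=\eps/\sqrt r$ when $r\ge\eps^2$. This gives
\begin{equation}\label{frost}
|S|\le C\eps,\qquad|S\cap\mathbf D(z,r)|\le C\eps\sqrt r ;
\end{equation}
for $r<\eps^2$ the second bound is trivial. It follows that
$\mu-1=o(\eps^2)$, and that
\begin{equation}\label{sup}
\sup_z\int_S\frac{dA(\zeta)}{|z-\zeta|}
\le\int_0^\infty\min\{\pi r^2,C\eps\sqrt r\}\,\frac{dr}{r^2}\le C\eps^{2/3}.
\end{equation}

\emph{Step 2. The limit measure.} The measures $\eps^{-1}k\,dA$ have bounded
total variation, and their variation outside any neighborhood of
$\partial\B$ tends to $0$. So they converge, against bounded continuous
functions, to a real measure $\nu$ on $\partial\B$. Put
$$\hat\nu_m=\int e^{-im\theta}d\nu,\qquad
c_m=\frac{J_1(\alpha)}{2\pi\alpha}\,\hat\nu_m .$$
The relations $\int k=0$ and $\int k\nabla\rho_0=0$ give $c_0=c_1=0$.

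Let $\varphi(\theta)$ be a real trigonometric polynomial and let
$f=\eps\varphi+\rho_0-\rho_0(\alpha)$. Integrating along rays, we obtain
$$\eps\int k\varphi-\eps^2=\int kf\le\int_{\C\setminus\B}f_++\int_\B f_-
=\frac{\alpha\eps^2}{2\beta}\int_0^{2\pi}\varphi^2d\theta+o(\eps^2).$$
Thus $\int\varphi\,d\nu-\frac\alpha{2\beta}\int_0^{2\pi}\varphi^2d\theta\le1$.
Take $\varphi=\frac\beta{2\pi\alpha}\sum_{|m|\le N}\hat\nu_me^{im\theta}$ and
let $N\to\infty$. We get
$\frac{\beta}{4\pi\alpha}\sum_{m\in\mathbb Z}|\hat\nu_m|^2\le1$, that is,
\begin{equation}\label{first}
4\pi\sum_{m\ge2}|c_m|^2\le1 .
\end{equation}

\emph{Step 3. The eigenfunctions.} Let $\psi=\mu\K[\chi_\Omega\psi]$, with
$\max|\psi|=1$. These functions are equicontinuous, and by \eqref{sup},
$\psi-\K[\chi_\B\psi]\to0$ uniformly in $\C$. Hence they converge uniformly
in $\C$ to a state of $\chi_\B$. By Lemma~\ref{modes}(a) we may apply to each
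$\psi$ a map \eqref{T} so that the orthogonal projection of $\psi|_\B$ on
$\N$ becomes $\psi_0|_\B$. These maps converge to an invertible one.
Therefore, after this normalization, $\phi=\psi-\psi_0$ tends to $0$
uniformly, $\phi|_\B\in\N^\perp$, and
\begin{equation}\label{phi}
\phi=\K[\chi_\B\phi]+\K[k\psi]+(\mu-1)\K[\chi_\Omega\psi].
\end{equation}
The last term is $o(\eps^2)$ uniformly.

Since $u_0=0$ and $\bar v_0=-J_1(\alpha)e^{i\theta}$ on $\partial\B$,
expansion of the Cauchy kernel gives
$$\eta:=\K[\psi_0\,d\nu]=\Bigl(\sum_{m\ge2}c_m(z/\alpha)^m,\ 0\Bigr)
\qquad\text{in }\B .$$
We claim that
\begin{equation}\label{conv}
\eps^{-1}\K[k\psi]\to\eta\quad\text{and}\quad
\eps^{-1}\K[k\psi_0]\to\eta\qquad\text{in }L^2(\B).
\end{equation}
Split the kernel into a bounded continuous part and a part dominated by
$|z|^{-1}\chi_{\{|z|<\delta\}}$. The contribution of the first part converges
pointwise and boundedly, and its limit equals $\eta$ for $|z|<\alpha-\delta$.
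By \eqref{frost}, the function $z\mapsto\eps^{-1}|S\cap\mathbf D(z,r)|$ is at
most $C\sqrt r$ and has integral at most $Cr^2$. Its $L^2$ norm is therefore
at most $Cr^{5/4}$. As
$$|z|^{-1}\chi_{\{|z|<\delta\}}\le2\int_0^{2\delta}\chi_{\{|z|<r\}}\frac{dr}{r^2},$$
the contribution of the second part has $L^2$ norm at most $C\delta^{1/4}$.
Letting $\delta\to0$ proves \eqref{conv}.

By \eqref{phi} and \eqref{conv}, $\phi/\eps$ converges in $L^2(\B)$ to the
solution $\phi_*\in\N^\perp$ of $\phi_*-\K_\B[\phi_*]=\eta$. By \eqref{schur},
\eqref{sup} and Schur's test, the norm of $\K$ from $L^2(\B)$ to $L^2(S)$ is
at most $C\eps^{1/3}$. Hence \eqref{frost}, \eqref{sup} and \eqref{phi} give
\begin{equation}\label{small}
\|\K[k\psi_0]\|_{L^2(S)}+\|\phi\|_{L^2(S)}\le C\eps^{7/6}.
\end{equation}

\emph{Step 4. Conclusion.} By the symmetry of $\K$,
$$\mu\langle\chi_\Omega\psi,\psi_0\rangle
=\mu\langle\chi_\Omega\psi,\K[\chi_\B\psi_0]\rangle
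=\langle\psi,\chi_\B\psi_0\rangle .$$
Thus $\langle k\psi,\psi_0\rangle=o(\eps^2)$, which means that
$\eps^2=\langle k\psi_0,\phi\rangle+o(\eps^2)$. Inserting \eqref{phi}, we obtain
\begin{equation}\label{last}
\eps^2=\langle\K[k\psi_0],\chi_\B\phi\rangle+\langle\K[k\psi_0],k\psi_0\rangle
+\langle\K[k\psi_0],k\phi\rangle+o(\eps^2).
\end{equation}
The third term on the right is $O(\eps^{7/3})$ by \eqref{small}. By
\eqref{form}, the second term equals
$$\frac1{2\pi}\,\mathrm{Re}\iint
\frac{\overline{u_0(z)v_0(\zeta)-v_0(z)u_0(\zeta)}}{z-\zeta}\,
k(z)k(\zeta)\,dA(z)\,dA(\zeta).$$
The fraction is bounded, because $\psi_0$ is bounded and Lipschitz. By
\eqref{frost}, the pairs with $|z-\zeta|<\delta$ contribute at most
$C\eps^2\sqrt\delta$. Since $|u_0|\le Cd$, the other pairs contribute at most
$C\delta^{-1}|S|\int_Sd\le C\eps^3/\delta$. So the second term is also
$o(\eps^2)$.

Divide \eqref{last} by $\eps^2$ and pass to the limit. By
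Lemma~\ref{modes}(b) and \eqref{first},
$$1=\langle\chi_\B\eta,\phi_*\rangle
\le2\pi\Bigl(4-\frac{\alpha^2}2\Bigr)\sum_{m\ge2}|c_m|^2
\le2-\frac{\alpha^2}{4}.$$
This is impossible, since $\alpha>2$.
\end{proof}

\section{$L^p$ norm and the area}

We conclude, as in \cite{k}, by interpolation.

\begin{proposition}[Riesz--Thorin, {\cite[Theorem~1.1.1]{bl}}]
Let a linear operator have norms $M_0$ and $M_1$ on the complex spaces
$L^{p_0}$ and $L^{p_1}$. If $0\le t\le1$ and $1/p=(1-t)/p_0+t/p_1$, then its
norm on $L^p$ is at most $M_0^{1-t}M_1^t$.
\end{proposition}

\begin{theorem}\label{lp}
Let $1\le p\le\infty$ and $t=2\min\{1/p,\,1-1/p\}$. Then, with the constant
$c$ of Theorem~B,
$$\|\Ca_\Omega\|_{L^p\to L^p}\le
2R_\Omega\Bigl(\frac{1-c\,\As(\Omega)^2}{\alpha}\Bigr)^{t}
\le\frac{2R_\Omega}{\alpha^{t}} .$$
For $p\in\{1,2,\infty\}$ equality holds when $\Omega$ is a disk.
\end{theorem}

\begin{proof}
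Interpolate between Theorem~B and the bound $2R_\Omega$, which holds on $L^1$
and on $L^\infty$ by \eqref{schur}. For $p=2$ the equality is part of
Theorem~A. For $p=\infty$ take $f(\zeta)=-\chi_{\mathbf U}(\zeta)\,\zeta/|\zeta|$.
Then $\Ca[f]$ is continuous and $\Ca[f](0)=2$. The case $p=1$ follows by
duality, since the kernel is antisymmetric.
\end{proof}

\begin{remark}
We do not claim that Theorem~\ref{lp} is sharp for other values of $p$. As
far as we know, for such $p$ the exact norm has not been determined even for
the unit disk; see \cite{d2,zk}.
\end{remark}

\end{document}
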